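\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\sE{\mathscr E}
\newcommand\sM{\mathscr M}
\newcommand\sG{\mathscr G}
\newcommand\sH{\mathscr H}
\newcommand\sV{\mathscr V}
\newcommand\cK{\mathcal K}
\newcommand\cD{\mathcal D}
\newcommand\bF{\mathbf F}
\newcommand\bd{\mathbf d}
\newcommand\BB{\mathbb B}
\newcommand\RR{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\ad{\operatorname{ad}}
\newcommand\dist{\operatorname{dist}}
\newcommand\err{\mathrm{err}}
\newcommand\step[2]{\medskip\noindent\textbf{Step #1} (#2).}
\newcommand\case[2]{\medskip\noindent\emph{Case #1} (#2).}

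\begin{document}

\title[Gradient inequalities on $L^2$ neighborhoods]{{\L}ojasiewicz--Simon gradient inequalities for coupled Yang--Mills energy functions on $L^2$ neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Preface}

The main purpose of this article is to prove the {\L}ojasiewicz--Simon gradient inequality for the boson coupled Yang--Mills energy function on neighborhoods defined only by the $L^2$ distance and the value of the energy. The base manifold may have any dimension $d\geq2$. Feehan and Maridakis \cite{FM} proved the inequality on $W^{1,p}$ neighborhoods with $p\geq\max\{2,d/2\}$, which for $d\geq4$ reaches the scale-invariant exponent. Our neighborhoods go past that threshold. When $d\geq5$ they contain connections whose scale-invariant local energy is arbitrarily large.

The usual slice theorems do not apply to such connections. A second purpose is therefore to give a substitute, based on gauge transformations of class $W^{1,2}$ that minimize the $L^2$ distance to a finite-dimensional family of smooth pairs.

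\section{Introduction}

\subsection{A brief history}

Simon \cite{Simon83} extended the gradient inequality of {\L}ojasiewicz \cite{Loj} to analytic elliptic variational problems, on $C^{2,\alpha}$ neighborhoods of a critical point. For the pure Yang--Mills energy, R\r{a}de \cite{Rade} obtained it on $W^{1,2}$ neighborhoods when $d=2,3$, and Feehan \cite{FeehanFlow} treated higher dimensions.

The closest predecessor of our work is due to Feehan and Maridakis \cite[Theorem 4 and Corollary 7]{FM}. They bound $|\sE-\sE(A_\infty,\Phi_\infty)|^\theta$ by the $W^{-1,2}$ norm of the gradient, for pairs that are $W^{1,p}$-close to a critical pair $(A_\infty,\Phi_\infty)$, where $p\geq\max\{2,d/2\}$. To our knowledge these are the largest neighborhoods on which the inequality was known in general.

Several later results are related. Feehan \cite{FeehanMorse} derived distance inequalities near flat connections, for curvature small in $L^p$ with $p>d/2$, and an $L^2$ energy gap for exact solutions. Dayaprema and Waldron \cite{DW} studied Yang--Mills flow when curvature is small in a scale-invariant Morrey norm. Amdeberhan and H\`a \cite{AH} computed optimal exponents by finite-dimensional reduction. For other conformally invariant energies, inequalities near bubbling configurations appear in Rupflin \cite{Rupflin} and Jin, Xiong, and Zhou \cite{JXZ}. There each bubble carries a definite amount of energy, whereas for $d\geq5$ we face concentration that costs arbitrarily little.

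\subsection{Gradient inequalities for the boson coupled Yang--Mills energy function}

Throughout, $(X,g)$ is a closed Riemannian manifold of dimension $d\geq2$, and $G$ is a compact Lie group with an invariant inner product on its Lie algebra. We fix a principal $G$-bundle $P$ over $X$, a Hermitian bundle $E$ associated to $P$ by a unitary representation, and functions $m,s\in C^\infty(X;\RR)$. A \emph{pair} $z=(A,\Phi)$ consists of a connection on $P$ and a section of $E$. Its energy \cite{Parker,FM} is
\[
\sE(z)=\frac12\int_X\left(|F_A|^2+|\nabla_A\Phi|^2-m|\Phi|^2-s|\Phi|^4\right).
\]
The choice $E=0$, $s\equiv0$ gives the pure Yang--Mills energy. The $L^2$ gradient $\sM=(\sM_1,\sM_2)$ is
\[
\sM_1(z)=d_A^*F_A+J(\Phi,\nabla_A\Phi),\qquad
\sM_2(z)=\nabla_A^*\nabla_A\Phi-m\Phi-2s|\Phi|^2\Phi,
\]
where $\langle J(\Phi,\beta),a\rangle=\langle\beta,a\Phi\rangle$.

Let $\sG$ be the group of gauge transformations of class $W^{1,2}$, acting by $u(z)=(u^*A,u^{-1}\Phi)$, and put
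\[
\dist(z,z')=\inf_{u\in\sG}\|u(z)-z'\|_{L^2(X)}\leq\|z-z'\|_{L^2(X)}.
\]
Fix a smooth critical pair $z_\infty=(A_\infty,\Phi_\infty)$. Our neighborhood condition is
\begin{equation}\label{eq:nbhd}
\dist(z,z_\infty)<\sigma\qquad\text{and}\qquad|\sE(z)-\sE(z_\infty)|<\sigma.
\end{equation}

\begin{hyp}[Quartic term]\label{hyp:quartic}
At least one of the following holds:
\begin{enumerate}
\item[(a)] $d\leq4$;
\item[(b)] $s\equiv0$, or $s>0$ on $X$, or $s<0$ on $X$;
\item[(c)] $\|\Phi\|_{L^d(X)}\leq\Lambda$.
\end{enumerate}
\end{hyp}

This places no restriction on the pair when $s$ is constant, as for the pure Yang--Mills energy.

\begin{mainthm}[Gradient inequality on $L^2$ neighborhoods]\label{thm:L2}
There is $\theta\in[1/2,1)$ and, for each $\Lambda\geq1$, there are $Z>0$ and $\sigma\in(0,1]$ with the following property. If a smooth pair $z$ satisfies \eqref{eq:nbhd} and Hypothesis \ref{hyp:quartic}, then
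\begin{equation}\label{eq:LS}
\|\sM(z)\|_{L^2(X)}\geq Z|\sE(z)-\sE(z_\infty)|^\theta.
\end{equation}
One may take for $\theta$ any exponent in $[1/2,1)$ for which such an inequality holds on some $C^{2,1/2}$ neighborhood of $z_\infty$.
\end{mainthm}

\begin{rmk}[Size of the neighborhood]
Let $d\geq5$, and let $a$ be a compactly supported connection form on $\RR^d$. In a chart, add $r^{-1}a(x/r)$ to $A_\infty$. The resulting pair satisfies \eqref{eq:nbhd} for small $r$, while its scale-invariant energy on a ball of radius comparable to $r$ can be made as large as we like by the choice of $a$. Thus no small $W^{1,d/2}$ or Morrey neighborhood contains the set \eqref{eq:nbhd}, even modulo gauge.

The energy condition in \eqref{eq:nbhd} cannot be omitted for any $d\geq4$, and Hypothesis \ref{hyp:quartic} cannot be omitted for any $d\geq9$. See Appendix \ref{app}.
\end{rmk}

When concentration is excluded, a weaker norm of the gradient suffices. Let $W_A^{-1,2}$ be the dual of $W^{1,2}$ with the gauge-covariant norm $\|\psi\|_{W_A^{1,2}}^2=\|\nabla_A\psi\|_{L^2}^2+\|\psi\|_{L^2}^2$. Call a function $V\geq0$ \emph{$(\eps,\Lambda)$-form bounded} if
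\[
\int_XV\varphi^2\leq\eps\int_X|d\varphi|^2+\Lambda\int_X\varphi^2\qquad\text{for all }\varphi\in W^{1,2}(X;\RR).
\]

\begin{hyp}[Non-concentration]\label{hyp:form}
At least one of the functions $|F_A|+|\Phi|^2$ and $|A-A_\infty|^2+|\Phi|^2$ is $(\eps_0,\Lambda)$-form bounded.
\end{hyp}

Smallness in a scale-invariant Morrey norm implies a form bound, by Theorem \ref{thm:FP}.

\begin{mainthm}[$W^{-1,2}$ gradient inequality]\label{thm:dual}
There is $\eps_0>0$ and, for each $\Lambda\geq1$, there are $Z>0$ and $\sigma\in(0,1]$ with the following property. Let $z$ be a smooth pair satisfying \eqref{eq:nbhd}. If $d\leq4$, or if Hypothesis \ref{hyp:form} holds, then
\[
\|\sM(z)\|_{W_A^{-1,2}(X)}\geq Z|\sE(z)-\sE(z_\infty)|^\theta,
\]
with $\theta$ as in Theorem \ref{thm:L2}.
\end{mainthm}

\begin{maincor}[Gradient inequality on $L^d$ neighborhoods]\label{cor:Ld}
Let $q=\max\{d,4\}$, and let $m,s$ be arbitrary. There are $Z,\sigma>0$ such that each smooth pair with $\|z-z_\infty\|_{L^q}<\sigma$ and $|\sE(z)-\sE(z_\infty)|<\sigma$ satisfies
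\[
\|\sM(z)\|_{W_{A_\infty}^{-1,2}(X)}\geq Z|\sE(z)-\sE(z_\infty)|^\theta.
\]
\end{maincor}

\begin{rmk}[Comparison with Feehan and Maridakis]
If $p\geq\max\{2,d/2\}$, then $W^{1,p}\subset L^q$ and $W^{-1,p}\subset W^{-1,2}$, and $\sE$ is continuous on $W^{1,p}$. So Corollary \ref{cor:Ld} contains the inequalities of \cite[Theorem 4 and Corollary 7]{FM} for smooth pairs. Their Sobolev versions follow by density, once the critical pair is made smooth by a fixed gauge transformation as in \cite{FM}. We do not treat the fermion energy of \cite{FM}. Nor do we claim that the $L^2$ norm in \eqref{eq:LS} can be weakened when $d\geq5$.
\end{rmk}

\begin{maincor}[Distance to the critical set]\label{cor:dist}
In Theorem \ref{thm:L2}, after decreasing $\sigma$, there are $C>0$ and $\nu\in(0,1]$ with the following property. If also $\|\sM(z)\|_{L^2}<\sigma$, then there are a smooth critical pair $z_*=(A_*,\Phi_*)$ and $u\in\sG$ with
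\[
\|u(z)-z_*\|_{L^2}+\|u^{-1}F_Au-F_{A_*}\|_{L^2}+\|u^{-1}\nabla_A\Phi-\nabla_{A_*}\Phi_*\|_{L^2}\leq C\|\sM(z)\|_{L^2}^\nu.
\]
\end{maincor}

\subsection{Outline of the article}

We show that $z$ lies within a constant multiple of $\|\sM(z)\|$ of Simon's finite-dimensional family (Proposition \ref{prop:main}). The proof is a blow-up argument of the kind introduced by De Giorgi. Its weak limit vanishes, and the work lies in proving that the convergence is strong.

Section \ref{sec:gauge} does this for the connection form, using a minimizing gauge and the lemma of Luckhaus \cite{Luckhaus}. Minimizing Coulomb gauges appear earlier in, for example, Rivi\`ere \cite{Riviere} and Wang \cite{Wang}. Section \ref{sec:curv} prepares the same step for the curvature. A monotonicity formula combining those of Price \cite{Price} and Pacard \cite{Pacard} confines concentration to balls whose total size is controlled by $\|\sM(z)\|^2$. We cut these balls out, in the spirit of the Lipschitz approximation of minimal surfaces. Monotonicity under a Morrey bound on the gradient is also used for approximate harmonic maps by Naber and Valtorta \cite{NV}. Section \ref{sec:proofs} completes the proofs.

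\subsection{Notation and conventions}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and the real $L^2$ inner product. Constants $C$ depend only on $X,g,G,P,E,m,s,z_\infty$ unless indicated; in Sections \ref{subsec:mono} and \ref{subsec:weight} they may also depend on $\Lambda$. We use Kato's inequality $|d|\psi||\leq|\nabla_A\psi|$ freely. We fix an embedding $G\subset\mathrm O(N)$, so that gauge transformations are locally matrix-valued, and write $u\psi$ for the action of $u$ on a section of any associated bundle. The group $\sG$ acts isometrically on pairs of class $L^2$.

\section{Finite-dimensional reduction and Coulomb gauge transformations}\label{sec:gauge}

\subsection{The reduced family}

For $\xi\in\Omega^0(\ad P)$ let $d_z\xi=(d_A\xi,-\xi\Phi)$. Write $\bd=d_{z_\infty}$ and $\sH=\sM'(z_\infty)$. Gauge invariance gives $(\sM(z),d_z\xi)=0$ for all $z$, and $\sH\bd=0$. The operator $\sH$ is formally self-adjoint, and $L=\sH+\bd\bd^*$ has the principal symbol of a Laplacian.

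Let $K=\operatorname{Ker}L$, with $L^2$-orthogonal projection $\Pi$. If $Lv=0$, then $\bd^*\bd\bd^*v=0$ and so $\bd^*v=0$. Hence $K=\operatorname{Ker}\sH\cap\operatorname{Ker}\bd^*$. The next lemma is Simon's reduction \cite{Simon83} in the form that we need.

\begin{lem}[Reduced family]\label{lem:family}
There are a closed ball $\cK\subset K$ about $0$ and an analytic map $\kappa\mapsto z_\kappa=(A_\kappa,\Phi_\kappa)$, from a neighborhood of $\cK$ to the $C^{2,1/2}$ pairs, with the following properties. Each $z_\kappa$ is smooth, $z_0=z_\infty$, and the derivative at $0$ is the inclusion of $K$. For some $\theta\in[1/2,1)$ and all $\kappa\in\cK$,
\begin{align}
\|(1-\Pi)\sM(z_\kappa)\|&\leq C|\kappa|\,\|\sM(z_\kappa)\|,\label{eq:almostK}\\
|\sE(z_\kappa)-\sE(z_\infty)|^\theta&\leq C\|\sM(z_\kappa)\|.\label{eq:finiteLS}
\end{align}
\end{lem}

\begin{proof}
The polynomial map $v\mapsto\Pi v+(1-\Pi)(\sM(z_\infty+v)+\bd\bd^*v)$ from $C^{2,1/2}$ to $C^{0,1/2}$ has invertible derivative $\Pi+L$ at $0$. Let $v(\kappa)$ be its analytic local inverse restricted to $K$, and put $z_\kappa=z_\infty+v(\kappa)$. This pair is smooth by elliptic regularity.

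With $\xi=\bd^*v(\kappa)$ we have $(1-\Pi)\sM(z_\kappa)=-\bd\xi$. Also $\|\xi\|\leq C\|\bd\xi\|$, since $\xi\perp\operatorname{Ker}\bd$. Therefore
\[
0=(\sM(z_\kappa),d_{z_\kappa}\xi)\leq-\|\bd\xi\|^2+C|\kappa|\,\|\sM(z_\kappa)\|\,\|\bd\xi\|,
\]
which is \eqref{eq:almostK}.

The gradient of the analytic function $\kappa\mapsto\sE(z_\kappa)$ is bounded by $C\|\sM(z_\kappa)\|$. The inequality of {\L}ojasiewicz \cite{Loj} states that $|\Gamma-\Gamma(0)|^\theta\leq C|\nabla\Gamma|$ near $0$, for any analytic $\Gamma$ and some $\theta\in[1/2,1)$. This gives \eqref{eq:finiteLS}.
\end{proof}

From now on $\theta$ is any exponent in $[1/2,1)$ for which \eqref{eq:finiteLS} holds on some such ball $\cK$. This includes every exponent allowed in Theorem \ref{thm:L2}.

\subsection{Comparison with the reduced family}

Put $\iota=0$ if $s\equiv0$, and $\iota=1$ otherwise. For a smooth pair, define
\[
\bF(z)=(F_A,\ \nabla_A\Phi,\ \Phi,\ \iota|\Phi|^2),
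\]
a section of $\sV=\bigwedge T^*X\otimes(\ad P\oplus E\oplus E\oplus\RR)$. Let $D_A=d_A+d_A^*$ on $\sV$, and regard $\sM$ as the section $(\sM_1,\sM_2,0,0)$.

Given $u\in\sG$ and $\kappa\in\cK$, we write
\begin{gather*}
(w,\phi)=u(z)-z_\kappa,\qquad\Xi=\bF(z)-u\bF(z_\kappa),\qquad u^{-1}\Xi=(f,\pi,\phi,\iota\chi),\\
\delta=\delta(z,u,\kappa)=\|w\|+\|\Xi\|+\|\sM(z_\kappa)\|,
\end{gather*}
where $\chi=|\Phi|^2-|\Phi_\kappa|^2$. Here $\Xi\in W^{1,2}\cap L^\infty$, but $w$ is only in $L^2$. As distributions,
\begin{equation}\label{eq:expand}
f=d_{A_\kappa}w+\tfrac12[w\wedge w],\qquad
\pi=\nabla_{A_\kappa}\phi+w\Phi_\kappa+w\phi,\qquad
\chi=2\langle\Phi_\kappa,\phi\rangle+|\phi|^2.
\end{equation}
The first identity uses $d(u^{-1}du)=d(u^{-1})\wedge du$, which follows by approximating $u$ and $u^{-1}$ in $W^{1,2}$. Each quadratic term in \eqref{eq:expand} is $O(\delta^2)$ in $L^1$.

\begin{lem}[Expansions of the energy, gradient, and field equations]\label{lem:expand}
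For every smooth pair $z$, every $u\in\sG$, and every $\kappa\in\cK$, the following hold.
\begin{enumerate}
\item $|\sE(z)-\sE(z_\kappa)|\leq C\delta^2$.
\item For each smooth section $y$ of $(T^*X\otimes\ad P)\oplus E$,
\[
(\sM(z),uy)=(\sM(z_\kappa),y)+((w,\phi),\sM'(z_\kappa)y)+O(\delta^2\|y\|_{C^1}).
\]
\item Almost everywhere,
\[
|D_A\Xi-\sM(z)|\leq C\left(|\sM(z_\kappa)|+|w|+(1+|\Phi|)|\Xi|\right).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By gauge invariance, $\sE(z)-\sE(z_\kappa)$ equals
\[
(F_{A_\kappa},f)+(\nabla_{A_\kappa}\Phi_\kappa,\pi)-(m\Phi_\kappa,\phi)-(s|\Phi_\kappa|^2,\chi)
+\frac12\int_X\left(|f|^2+|\pi|^2-m|\phi|^2-s\chi^2\right).
\]
The integral is $O(\delta^2)$. By \eqref{eq:expand}, the other terms sum to $(\sM(z_\kappa),(w,\phi))+O(\delta^2)$. This proves (1).

Let $y=(b,\beta)$ and $(A',\Phi')=u(z)$. Then
\[
(\sM(z),uy)=(F_{A'},d_{A'}b)+(\nabla_{A'}\Phi',\nabla_{A'}\beta+b\Phi')-(m\Phi'+2s|\Phi'|^2\Phi',\beta).
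\]
Subtract the same expression for $z_\kappa$. Apart from products of two of $w,\phi,f,\pi,s\chi$, which contribute $O(\delta^2\|y\|_{C^1})$, the difference is
\begin{multline*}
(f,d_{A_\kappa}b)+(F_{A_\kappa},[w\wedge b])+(\pi,\nabla_{A_\kappa}\beta+b\Phi_\kappa)+(\nabla_{A_\kappa}\Phi_\kappa,w\beta+b\phi)\\
-(m\phi+2s|\Phi_\kappa|^2\phi+2s\chi\Phi_\kappa,\beta).
\end{multline*}
Inserting \eqref{eq:expand} and moving derivatives onto $y$ gives (2).

The Bianchi identity and the definition of $\sM$ give
\[
D_A\bF=\sM+\left(-J(\Phi,\nabla_A\Phi),\ F_A\Phi+m\Phi+2s|\Phi|^2\Phi,\ \nabla_A\Phi,\ 2\iota\langle\Phi,\nabla_A\Phi\rangle\right).
\]
The last term has the form $\mathsf L\bF+\mathsf B(\Phi,\bF)$, where $\mathsf L$ and $\mathsf B$ are fixed gauge-equivariant linear and bilinear bundle maps. Moreover,
\[
D_A(u\bF(z_\kappa))=uD_{A_\kappa}\bF(z_\kappa)+O(|w|).
\]
Subtract the identities for $z$ and $z_\kappa$. Since $|\Phi-u\Phi_\kappa|\leq|\Xi|$ and $\bF(z_\kappa)$ is uniformly bounded, we obtain (3).
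\end{proof}

\begin{lem}[Covariant compactness]\label{lem:compact}
Let $A_n$ be smooth connections and $u_n\in\sG$, with $u_n^*A_n-A_\infty$ bounded in $L^2$. If $\|\psi_n\|_{W_{A_n}^{1,2}}$ is bounded, then $u_n^{-1}\psi_n$ is precompact in $L^2$.
\end{lem}

\begin{proof}
The sections
\[
\nabla_{A_\infty}(u_n^{-1}\psi_n)=u_n^{-1}\nabla_{A_n}\psi_n-(u_n^*A_n-A_\infty)u_n^{-1}\psi_n
\]
are bounded in $L^1$, so the sequence is precompact in $L^1$. By the Kato and Sobolev inequalities it is bounded in $L^p$ for some $p>2$. Now interpolate.
\end{proof}

\subsection{Minimizing Coulomb gauge transformations}

The penalty below is used as in Ekeland's variational principle. It keeps $\kappa$ small without an appeal to a slice theorem.

\begin{lem}[Existence of a minimizing gauge]\label{lem:min}
For a smooth pair $z$ and $\lambda>0$, the function $\|u(z)-z_\kappa\|+\lambda|\kappa|$ attains its minimum on $\sG\times\cK$, and that minimum is at most $\dist(z,z_\infty)$. At a minimizer, $d_{z_\kappa}^*(w,\phi)=0$ weakly. If $\kappa$ is interior to $\cK$, then also
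\[
|((w,\phi),(Dz_\kappa)\ell)|\leq\lambda|\ell|\,\|(w,\phi)\|\qquad\text{for all }\ell\in K.
\]
\end{lem}

\begin{proof}
A minimizing sequence $u_j$ is bounded in $W^{1,2}\cap L^\infty$. A subsequence converges weakly and almost everywhere to some $u\in\sG$, and then $u_j(z)\rightharpoonup u(z)$ in $L^2$. Lower semicontinuity and compactness of $\cK$ give a minimizer. Taking $\kappa=0$ bounds the minimum.

For the Coulomb condition, differentiate $\|(ue^{t\xi})(z)-z_\kappa\|^2=\|u(z)-e^{-t\xi}(z_\kappa)\|^2$ at $t=0$. For the last assertion, vary $\kappa$.
\end{proof}

We use the following consequence of the lemma of Luckhaus \cite{Luckhaus}; see Simon \cite[Section 2.7, Corollary 1]{SimonBook}.

\begin{thm}[Luckhaus comparison map]\label{thm:Luck}
There is $C=C(d,G)$ and, for each $\eps\in(0,1)$, there is $\eps'>0$ with the following property. Let $\BB\subset\RR^d$ be a ball of radius $r$. Let $h\in W^{1,2}(\BB;G)$ have mean $\bar h$ and satisfy $r^{2-d}\int_\BB|dh|^2\leq\eps'$. Then there are a concentric ball $\BB'$, with $\frac12\BB\subset\BB'\Subset\BB$, and $\hat h\in W^{1,2}(\BB;G)$, equal to $h$ outside $\BB'$, such that
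\[
\int_{\BB'}|d\hat h|^2\leq C\eps\int_\BB|dh|^2+C\eps^{-1}r^{-2}\int_\BB|h-\bar h|^2.
\]
\end{thm}

\begin{prop}[Strong convergence in a minimizing gauge]\label{prop:gauge}
Let $z_n$ be smooth pairs, let $\kappa_n\to0$, and let $u_n$ minimize $\|u(z_n)-z_{\kappa_n}\|$ over $\sG$. Suppose that $0<\delta_n\to0$, that $w_n/\delta_n\rightharpoonup0$ in $L^2$, and that $\|\phi_n\|=o(\delta_n)$. Then $\|w_n\|=o(\delta_n)$.
\end{prop}

\begin{proof}
Pass to a subsequence along which $\|w_n\|/\delta_n$ converges, and drop the index $n$. Fix a small $r>0$. Using a fixed finite atlas, choose coordinate balls $\BB$ of radius $r$, with overlap bounded independently of $r$, such that the balls $\frac12\BB$ cover $X$. Trivialize $P$ over each $\BB$ so that $|A_\infty|\leq Cr$. Then $|A_\kappa|\leq Cr$ for large $n$.

Put $Q=\int_\BB(|w|^2+|f|^2)$. Along a further subsequence $Q/\delta^2\to q_\BB$, where $\sum_\BB q_\BB\leq C$. Below, norms are taken over $\BB$, constants do not depend on $r$, and $o(1)$ refers to $n\to\infty$ with $r$ fixed.

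\step1{A smooth local gauge}
For $y\in\BB$, define a smooth map $\tilde u_y:\BB\to G$ by two conditions: $\tilde u_y(y)=u(y)$, and $b_y=\tilde u_y^*A-A_\kappa$ annihilates the radial vector field $x-y$. This is a linear ordinary differential equation along each segment from $y$. Write
\[
\mathcal A\psi(x,y)=\int_0^1|\psi|(y+\lambda(x-y))\,d\lambda.
\]
Changing variables in $x$ when $\lambda\geq\frac12$, and in $y$ when $\lambda\leq\frac12$, gives
\begin{equation}\label{eq:avg}
\frac1{|\BB|}\int_\BB\int_\BB(\mathcal A\psi)^2\,dx\,dy\leq C\|\psi\|^2.
\end{equation}

For almost every $(x,y)$, the map $u$ is absolutely continuous on $[y,x]$. The metric connection $M\mapsto dM+AM-MA_\kappa$ on matrices sends $u$ to $uw$ and $\tilde u_y$ to $\tilde u_yb_y$. Consequently,
\[
|\tilde u_y-u|\leq Cr\,\mathcal Aw(x,y)\qquad\text{on }[y,x].
\]

Let $f_y=\tilde u_y^{-1}F_A\tilde u_y-F_{A_\kappa}=d_{A_\kappa}b_y+\frac12[b_y\wedge b_y]$. Contraction with $x-y$ removes the bracket, and integration along the segment gives $|b_y(x)|\leq Cr\,\mathcal Af_y(x,y)$. Since $|f_y|\leq|f|+C|\tilde u_y-u|$, we obtain
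\[
|b_y(x)|\leq Cr(\mathcal Af+\mathcal Aw)(x,y).
\]
By \eqref{eq:avg} we can choose $y$ so that $\tilde u=\tilde u_y$, $b=b_y$, and $h=\tilde u^{-1}u$ satisfy
\begin{equation}\label{eq:bh}
\|b\|^2+\|h-1\|^2\leq Cr^2Q.
\end{equation}

\step2{Oscillation of $h$}
For any $\hat h\in W^{1,2}(\BB;G)$,
\begin{equation}\label{eq:hath}
(\tilde u\hat h)^*A-A_\kappa=\hat h^{-1}d\hat h+\hat h^{-1}b\hat h+(\hat h^{-1}A_\kappa\hat h-A_\kappa).
\end{equation}
Taking $\hat h=h$ gives $\|dh-hw\|^2\leq Cr^2Q$, and hence $\|dh\|^2\leq CQ$.

The sequence $hw/\delta$ is bounded in $L^2$, and $(h-1)w/\delta\to0$ in $L^1$ by \eqref{eq:bh}. So $hw/\delta\rightharpoonup0$. Along a subsequence, $(h-\bar h)/\delta$ converges weakly in $W^{1,2}$ and strongly in $L^2$ to some $\zeta$ of mean zero, and $\|d\zeta\|^2\leq Cr^2q_\BB$. The Poincar\'e inequality for $\zeta$ yields
\[
\|h-\bar h\|^2\leq(Cr^4q_\BB+o(1))\delta^2.
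\]

\step3{Comparison}
For large $n$, Theorem \ref{thm:Luck} applies with $\eps=r$ and gives
\[
\int_{\BB'}|d\hat h|^2\leq(Crq_\BB+o(1))\delta^2.
\]
Because $\hat h-h$ vanishes outside $\BB'$, we also have $\|\hat h-h\|^2\leq(Cr^2q_\BB+o(1))\delta^2$.

Replace $u$ by $\tilde u\hat h$ on $\BB'$, and let $(\hat w,\hat\phi)$ be the resulting difference from $z_\kappa$. Then $|\hat\phi|\leq|\phi|+C|\hat h-h|$, while $\hat w$ is given by \eqref{eq:hath}. By minimality and \eqref{eq:bh},
\[
\int_{\frac12\BB}|w|^2\leq\int_{\BB'}\left(|\hat w|^2+|\hat\phi|^2\right)\leq(Crq_\BB+o(1))\delta^2.
\]
Summing over the balls gives $\lim\|w_n\|_{L^2(X)}^2/\delta_n^2\leq Cr$. Since $r$ is arbitrary, the limit is zero.
\end{proof}

\section{A priori estimates for the curvature and Higgs field}\label{sec:curv}

\subsection{Elliptic estimates under a form bound}

The Weitzenb\"ock formula gives, for $\psi\in W^{1,2}(X;\sV)$,
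\begin{equation}\label{eq:Weitz}
\|\nabla_A\psi\|\leq\|D_A\psi\|+C\|\psi\|+C\||F_A|^{1/2}\psi\|.
\end{equation}

\begin{lem}[G\r{a}rding inequality]\label{lem:Garding}
If $\eps_0$ is small enough, independently of $\Lambda$, then Hypothesis \ref{hyp:form} implies
\[
\|\nabla_A\psi\|\leq2\|D_A\psi\|+C_\Lambda\|\psi\|,\qquad
\||\Phi|\psi\|\leq\eps_0^{1/2}\|\nabla_A\psi\|+\Lambda^{1/2}\|\psi\|.
\]
\end{lem}

\begin{proof}
Apply the form bound to $\varphi=|\psi|$. This gives the second estimate. Under the first alternative of the hypothesis, it also absorbs the last term of \eqref{eq:Weitz}.

Under the second alternative, \eqref{eq:Weitz} for $A_\infty$ gives
\[
\|\nabla_A\psi\|\leq\|D_A\psi\|+C\|\psi\|+C\||A-A_\infty|\psi\|,
\]
and the last term is absorbed in the same way.
\end{proof}

The next result is due to Fefferman and Phong \cite{Fefferman}; see also \cite{CF}.

\begin{thm}[Fefferman--Phong inequality]\label{thm:FP}
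Let $d\geq3$ and $1<p\leq d/2$. Suppose that $V\geq0$ on $\RR^d$ satisfies $t^2(t^{-d}\int_{B_t}V^p)^{1/p}\leq M$ for every ball $B_t$. Then $\int V\varphi^2\leq C(d,p)M\int|d\varphi|^2$ for all $\varphi\in C_c^\infty(\RR^d)$.
\end{thm}

Suppose that the same condition holds on $X$ for all balls of radius at most a small number $R$. A partition of unity $\sum_j\chi_j^2=1$ at scale $R$ then shows that $V$ is $(CM,CMR^{-2})$-form bounded.

\subsection{Monotonicity for approximate solutions}\label{subsec:mono}

Let $d\geq5$. For a smooth pair and a point $x\in X$, write $B_t=B_t(x)$ and
\begin{gather*}
\Theta(t)=t^{4-d}\int_{B_t}\left(|F_A|^2+|\nabla_A\Phi|^2+t^{-2}|\Phi|^2\right),\\
\Theta_+(t)=\Theta(t)+t^{4-d}\int_{B_t}\iota|\Phi|^4,\qquad
\mu(t)^2=t^{6-d}\int_{B_t}|\sM(z)|^2.
\end{gather*}

\begin{prop}[Propagation of small energy]\label{prop:mono}
Let $d\geq5$, $\alpha=2/d$, and $\eps\in(0,1)$. There is $\eps_1>0$ with the following property. Suppose that $z$ satisfies Hypothesis \ref{hyp:quartic}, that $0<r\leq R\leq\eps_1$, and that
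\[
\Theta(8R)\leq\eps_1,\qquad\mu(t)\leq t^\alpha\quad\text{for }r\leq t\leq8R.
\]
Then $\Theta(t)\leq\eps$ and $\Theta_+(t)\leq C$ for $r\leq t\leq R$.
\end{prop}

\begin{proof}
We take $8\eps_1$ smaller than $1$ and than half the injectivity radius.

\step1{The quartic term}
We claim that
\begin{equation}\label{eq:quartic}
\Theta_+(t)\leq C\left(1+\Theta(2t)+\mu(2t)^2\right).
\end{equation}
This is clear if $s\equiv0$, and it follows from H\"older's inequality under Hypothesis \ref{hyp:quartic}(c). If $s$ has a strict sign, pair $\sM_2$ with $\eta^2\Phi$, where $\eta$ is a cutoff between $B_t$ and $B_{2t}$. This gives
\[
2\int s\eta^2|\Phi|^4=\int\left(\eta^2\left(|\nabla_A\Phi|^2-m|\Phi|^2-\langle\sM_2,\Phi\rangle\right)+2\eta\langle d\eta\otimes\Phi,\nabla_A\Phi\rangle\right),
\]
and \eqref{eq:quartic} follows.

\step2{The monotonicity formula}
Let $\rho$ be the distance from $x$, and put $Y=\rho\nabla\rho$ and $k=(1-\rho^2/t^2)_+$. Then $\nabla Y=\mathrm{id}+O(\rho^2)$. A dot denotes $t\,\partial_t$, so that $\dot k=-Yk$. Define
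\begin{gather*}
e=|F_A|^2+|\nabla_A\Phi|^2-s|\Phi|^4,\qquad I[h]=t^{4-d}\int k^3h,\\
H=6t^{2-d}\int k^2|\Phi|^2,\qquad N=6t^{2-d}\int k^2\langle\Phi,\nabla_Y\Phi\rangle,\\
S=6t^{2-d}\int k^2\left(|Y\lrcorner F_A|^2+|\nabla_Y\Phi|^2\right).
\end{gather*}
We write $\err$ for any quantity bounded in absolute value by $C(t\Theta_+(t)+\mu(t)\Theta_+(t)^{1/2})$.

For a vector field $U$, the variation $(U\lrcorner F_A,\nabla_U\Phi)$ changes $F_A$ and $\nabla_A\Phi$ by their covariant Lie derivatives along $U$. Hence
\[
\left(\sM(z)+(0,m\Phi),\,(U\lrcorner F_A,\nabla_U\Phi)\right)
=\int\left(\langle T,\nabla U\rangle-\tfrac12e\operatorname{div}U+\tfrac12(Us)|\Phi|^4\right),
\]
where $T_{ij}=\langle e_i\lrcorner F_A,e_j\lrcorner F_A\rangle+\langle\nabla_i\Phi,\nabla_j\Phi\rangle$ has trace $2|F_A|^2+|\nabla_A\Phi|^2$.

Take $U=k^3Y$ here. Next pair $\sM_2$ with $k^3\Phi$. Finally apply the divergence theorem to $k^2|\Phi|^2Y$. These three computations give, in turn,
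\begin{align*}
\dot I[e]&=2I[|\nabla_A\Phi|^2-2s|\Phi|^4]+2S+\err,\\
I[|\nabla_A\Phi|^2-2s|\Phi|^4]&=N+\err,\\
\dot H&=2H+2N+\err.
\end{align*}
Thus $W=I[e]+H$ satisfies
\begin{equation}\label{eq:mono}
\dot W=12t^{2-d}\int k^2\left(|Y\lrcorner F_A|^2+|\nabla_Y\Phi+\Phi|^2\right)+\err.
\end{equation}
With $\cD=I[|F_A|^2+\frac12|\nabla_A\Phi|^2]$, the last two of the three identities also give
\begin{align}
W&=\cD+\tfrac12N+H+\err=\cD+\tfrac14\dot H+\tfrac12H+\err,\label{eq:W1}\\
W&=I[|F_A|^2+s|\Phi|^4]+\tfrac12\dot H+\err.\label{eq:W2}
\end{align}

\step3{A continuity argument}
If $\eps_1$ is small, then $\Theta<\eps$ on $[R,8R]$. Suppose that $\Theta\geq\eps$ somewhere on $[r,R]$, and let $t_*$ be the largest such radius. Fix $\lambda\in(0,\frac12)$.

The integrals defining $\Theta$ and $\mu$ increase with the domain. Hence $\Theta\leq C_\lambda$ and $\mu\leq C_\lambda t^\alpha$ on $[\lambda t_*,8R]$. By \eqref{eq:quartic}, we have $|\err|\leq C_\lambda t^\alpha$ on $[\lambda t_*,4R]$. By \eqref{eq:W1}, $W(4R)\leq C_\lambda\eps_1^\alpha$. Integrating \eqref{eq:mono} gives
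\[
W\leq\eps_2\quad\text{and}\quad|\err|\leq\eps_2\quad\text{on }[\lambda t_*,4R],\qquad\text{where }\eps_2=C_\lambda\eps_1^\alpha.
\]
We require $\eps_2\leq1$, and claim that $H(2\lambda t_*)\leq C$ with $C$ independent of $\lambda$.

Under Hypothesis \ref{hyp:quartic}(c), this is H\"older's inequality. If $s\leq0$, then $H\leq W\leq1$. If $s>0$, we use an argument familiar from Giga and Kohn \cite{GK}. The Cauchy--Schwarz inequality gives $H^2\leq CI[|\Phi|^4]$, so \eqref{eq:W2} implies $\dot H\leq C-cH^2$ with $c>0$. Either $H$ falls below $(2C/c)^{1/2}$ somewhere on $[\lambda t_*,2\lambda t_*]$, after which it stays below, or $1/H$ increases by at least $\frac c2\log2$ on that interval. This proves the claim.

By \eqref{eq:W1}, we have $\partial_t(t^2H)+4t\cD\leq C\eps_2t$. Integrate this from $2\lambda t_*$ to $4t_*$. Since $k\geq\frac34$ on $B_{t_*}$ when $t\geq2t_*$, we find
\[
\eps\leq\Theta(t_*)\leq CH(4t_*)+Ct_*^{-2}\int_{2t_*}^{4t_*}t\cD\,dt\leq C(\lambda^2+\eps_2).
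\]
Choosing first $\lambda$ and then $\eps_1$ small gives a contradiction. So $\Theta\leq\eps$ on $[r,8R]$, and \eqref{eq:quartic} bounds $\Theta_+$.
\end{proof}

\subsection{A weighted estimate away from the concentration set}\label{subsec:weight}

\begin{prop}[Weighted elliptic estimate]\label{prop:weight}
Let $d\geq5$ and $\gamma=1/d$. Let $z_n$ be smooth pairs satisfying Hypothesis \ref{hyp:quartic} with a fixed $\Lambda$. Let $u_n\in\sG$ and $\kappa_n\in\cK$ be such that $\|\sM(z_n)\|\leq\delta_n$ and $0<\delta_n\to0$. Then, for large $n$, there are Lipschitz functions $\eta_n:X\to[0,1]$ such that $\psi_n=\eta_n(1+|\Xi_n|^2)^{-\gamma/2}\Xi_n$ satisfies
\[
\int_{\{\eta_n<1\}}|\Xi_n|^2=o(\delta_n^2),\qquad\|\psi_n\|_{W_{A_n}^{1,2}}\leq C\delta_n.
\]
\end{prop}

\begin{proof}
We drop the index. Let $\eps$ be a small constant, to be fixed in Step 3, and take $\eps_1$ from Proposition \ref{prop:mono}. Because $|\bF(z)|\leq C+|\Xi|$, we have $\Theta(8R)\leq CR^2+C_R\delta^2$ at every point. So we can fix $R\leq\eps_1$ with $\Theta(8R)\leq\eps_1$ at every point, for all large $n$.

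\step1{Covering the concentration set}
Put $\beta=d-6+4\gamma$. The condition $\mu(t)\leq t^{2\gamma}$ is the same as $\int_{B_t}|\sM(z)|^2\leq t^\beta$. Let $r(x)$ be the supremum of the radii $t\leq8R$ at which it fails, with $r(x)=0$ if there are none.

If $d=5$, then $\beta<0$ and $r\equiv0$ for large $n$. If $d\geq6$, then $\beta>0$ and $r(x)^\beta\leq\int_{B_{r(x)}(x)}|\sM(z)|^2\leq\delta^2$. In both cases $\sup r\to0$. For each $n$, the positive values of $r$ are bounded away from zero, because $\sM(z)$ is bounded.

Vitali's lemma gives finitely many disjoint balls $B_{r_i}(x_i)$, with $r_i=r(x_i)$, such that the balls $B_{5r_i}(x_i)$ cover $\{r>0\}$. Disjointness gives $\sum_ir_i^\beta\leq\delta^2$. Proposition \ref{prop:mono}, applied at $x_i$, gives
\[
\int_{B_{6r_i}(x_i)}|\Xi|^2\leq Cr_i^{d-4}.
\]

Let $\eta_i$ vanish on $B_{5r_i}(x_i)$, equal $1$ outside $B_{6r_i}(x_i)$, and have $|d\eta_i|\leq1/r_i$. Put $\eta=\min_i\eta_i$, or $\eta=1$ if there are no balls. Since $d-4>\beta$,
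\[
\int_{\{\eta<1\}}|\Xi|^2\leq C\sum_ir_i^{d-4}=o(\delta^2).
\]
By H\"older's inequality on each ball,
\begin{equation}\label{eq:cutoff}
\int|d\eta|^2|\Xi|^{2-2\gamma}\leq C\sum_ir_i^{-2+d\gamma+(d-4)(1-\gamma)}=C\sum_ir_i^\beta\leq C\delta^2.
\end{equation}

\step2{A form bound on the remaining set}
Let $V=(|F_A|+|\Phi|^2)\mathbf 1_{\{\eta>0\}}$ and $p=d/(d-2)$, so that $1<p<2<d/2$. If $\eta(x)>0$, then $r(x)=0$, and so $\Theta(t)\leq\eps$ at $x$ for all $t\leq R$. Apply H\"older's inequality to $F_A$ and the Sobolev inequality to $|\Phi|$ to get
\[
t^2\Big(t^{-d}\int_{B_t(x)}V^p\Big)^{1/p}\leq C\eps^{1/2}.
\]
Any ball on which $V\not\equiv0$ lies in a ball of twice the radius centered at such a point $x$. By Theorem \ref{thm:FP}, $V$ is therefore $(C\eps^{1/2},CR^{-2})$-form bounded.

\step3{The elliptic estimate}
Let $\omega=(1+|\Xi|^2)^{-\gamma/2}$, so that $\psi=\eta\omega\Xi$. We have $|d\omega||\Xi|\leq\gamma\omega|\nabla_A\Xi|$, and hence
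\[
(1-\gamma)\eta\omega|\nabla_A\Xi|\leq|\nabla_A\psi|+\omega|d\eta||\Xi|.
\]
The symbol of $D_A$ at a unit covector is an isometry, and $\gamma/(1-\gamma)\leq\frac14$. Thus
\[
|D_A\psi|\leq\eta\omega|D_A\Xi|+\tfrac14|\nabla_A\psi|+2|d\eta||\Xi|^{1-\gamma}.
\]
Lemma \ref{lem:expand}(3) gives $\|\eta\omega D_A\Xi\|\leq C\delta+C\|V^{1/2}\psi\|$. Combining this with \eqref{eq:Weitz}, \eqref{eq:cutoff}, and Step 2 yields
\[
\tfrac34\|\nabla_A\psi\|\leq C\delta+C\|V^{1/2}\psi\|\leq C_R\delta+C\eps^{1/4}\|\nabla_A\psi\|.
\]
The last constant $C$ does not depend on $\eps$ or $R$. Fix $\eps$ so that $C\eps^{1/4}\leq\frac14$, and rearrange.
\end{proof}

\section{Completion of the proofs of the gradient inequalities}\label{sec:proofs}

We treat two situations together:
\begin{enumerate}
\item[(I)] $d\leq4$ or Hypothesis \ref{hyp:form} holds, and $\|\cdot\|_*$ is the $W_A^{-1,2}$ norm;
\item[(II)] $d\geq5$ and Hypothesis \ref{hyp:quartic} holds, and $\|\cdot\|_*$ is the $L^2$ norm.
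\end{enumerate}
In both, $\|\cdot\|_{W_A^{-1,2}}\leq\|\cdot\|_*$.

\begin{prop}[Approximation by the reduced family]\label{prop:main}
There is $\eps_0>0$ and, for each $\Lambda\geq1$, there are $\sigma\in(0,1]$ and $C_\Lambda$ with the following property. In situation \textup{(I)} or \textup{(II)}, if a smooth pair $z$ satisfies \eqref{eq:nbhd} and $\|\sM(z)\|_*<\sigma$, then there are $u\in\sG$ and $\kappa\in\cK$ with
\[
\delta(z,u,\kappa)\leq C_\Lambda\|\sM(z)\|_*.
\]
\end{prop}

\begin{proof}
We take $\eps_0$ as in Lemma \ref{lem:Garding}, and decrease it in Step 4. Suppose the assertion fails for some $\Lambda$. Then there are pairs $z_n$, all in the same situation, that satisfy the hypotheses with $\sigma=1/n$ and have $\delta(z_n,u,\kappa)>n\|\sM(z_n)\|_*$ for all $u$ and $\kappa$.

Choose $(u_n,\kappa_n)$ by Lemma \ref{lem:min} with $\lambda=n^{-1/2}$. Then $|\kappa_n|\leq n^{-1/2}$, and $(A_n',\Phi_n')=u_n(z_n)\to z_\infty$ in $L^2$. Moreover,
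\begin{equation}\label{eq:small}
\delta_n>0,\qquad\|\sM(z_n)\|_*=o(\delta_n).
\end{equation}
We pass to subsequences without comment.

\step1{$\delta_n\to0$}
Every smooth pair satisfies
\[
4\sE(z)-(\sM_2(z),\Phi)=2\|F_A\|^2+\|\nabla_A\Phi\|^2-(m\Phi,\Phi).
\]
Since $|(\sM_2(z_n),\Phi_n)|\leq n^{-1}\|\Phi_n\|_{W_{A_n}^{1,2}}$, both $F_{A_n}$ and $\nabla_{A_n}\Phi_n$ are bounded in $L^2$. It follows that
\[
2\|F_{A_n}\|^2+\|\nabla_{A_n}\Phi_n\|^2\to2\|F_{A_\infty}\|^2+\|\nabla_{A_\infty}\Phi_\infty\|^2.
\]
The $L^2$ convergence of $u_n(z_n)$ implies that $F_{A_n'}\to F_{A_\infty}$ and $\nabla_{A_n'}\Phi_n'\to\nabla_{A_\infty}\Phi_\infty$ as distributions. By the convergence of norms, they converge strongly in $L^2$. Hence $\int s|\Phi_n|^4\to\int s|\Phi_\infty|^4$, and $\varphi_n=|\Phi_n'-\Phi_\infty|\to0$ in $W^{1,2}$.

We check that $\varphi_n\to0$ in $L^4$, except possibly in situation (II) with $s\equiv0$.
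\begin{itemize}
\item If $d\leq4$, this is the Sobolev inequality.
\item Under Hypothesis \ref{hyp:form}, we have $\int|\Phi_n|^2\varphi_n^2\to0$, and $\varphi_n^2\leq2|\Phi_n|^2+C$.
\item If $s$ has a strict sign, use the uniform convexity of $L^4(|s|\,d\mathrm{vol})$.
\item If $d\geq5$ and $\|\Phi_n\|_{L^d}\leq\Lambda$, interpolate between $L^2$ and $L^d$.
\end{itemize}
In the exceptional case $\iota=0$. So $\Xi_n\to0$ in $L^2$ in all cases, and $\delta_n\to0$.

If $d\leq4$, then $|F_{A_n}|+|\Phi_n|^2$ converges in $L^2$ to a bounded function. Since $W^{1,2}\subset L^4$, Hypothesis \ref{hyp:form} holds for large $n$, after enlarging $\Lambda$ by a fixed amount. We may thus assume it throughout situation (I).

\step2{The weak limit vanishes}
Let $(w_n,\phi_n)/\delta_n\rightharpoonup v$ in $L^2$. By \eqref{eq:almostK} and the finite dimension of $K$, the sequence $\sM(z_{\kappa_n})/\delta_n$ converges strongly to some $\ell\in K$.

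For smooth $y$, the norms $\|u_ny\|_{W_{A_n}^{1,2}}$ are bounded. Divide Lemma \ref{lem:expand}(2) by $\delta_n$ and use \eqref{eq:small} to get
\[
(\ell,y)+(v,\sH y)=0.
\]
Taking $y=\ell$ shows that $\ell=0$. Hence $\sH v=0$ as a distribution.

Lemma \ref{lem:min} gives, in the limit, $\bd^*v=0$ and $v\perp K$. So $Lv=0$, and elliptic regularity gives $v\in K$. Therefore $v=0$. By \eqref{eq:expand}, we conclude that
\begin{equation}\label{eq:weak}
\|\sM(z_{\kappa_n})\|=o(\delta_n),\qquad w_n/\delta_n\rightharpoonup0,\qquad u_n^{-1}\Xi_n/\delta_n\rightharpoonup0.
\end{equation}
Together with Lemma \ref{lem:compact}, this shows that
\begin{equation}\label{eq:pair}
(\Xi_n,\psi_n)=o(\delta_n^2)\qquad\text{whenever}\qquad\|\psi_n\|_{W_{A_n}^{1,2}}=O(\delta_n).
\end{equation}

\step3{Strong convergence of the pair}
We have $|\nabla_{A_n}(u_n\phi_n)|\leq|\pi_n|+C|w_n|$ by \eqref{eq:expand}. Apply \eqref{eq:pair} to $\psi_n=(0,0,u_n\phi_n,0)$ to get $\|\phi_n\|=o(\delta_n)$. Proposition \ref{prop:gauge} now gives $\|w_n\|=o(\delta_n)$. In view of \eqref{eq:weak} and the definition of $\delta_n$,
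\begin{equation}\label{eq:one}
\|\Xi_n\|/\delta_n\to1.
\end{equation}

\step4{Strong convergence of the curvature}
We contradict \eqref{eq:one}, dropping the index $n$.

\case1{Situation (I)}
Solve $(D_A^2+1)\zeta=\Xi$, and put $\psi=D_A\zeta$. Then
\[
\|\Xi\|^2=\|D_A\psi\|^2+2\|\psi\|^2+\|\zeta\|^2.
\]
By Lemma \ref{lem:Garding}, both $\zeta$ and $\psi$ are $O(\delta)$ in $W_A^{1,2}$. So \eqref{eq:pair} gives $\|\psi\|^2+\|\zeta\|^2=(\Xi,\zeta)=o(\delta^2)$. Using Lemma \ref{lem:Garding} again,
\[
\|\nabla_A\psi\|\leq(2+o(1))\delta,\qquad\||\Phi|\psi\|\leq(2\eps_0^{1/2}+o(1))\delta.
\]
By Lemma \ref{lem:expand}(3) and \eqref{eq:small},
\begin{align*}
\|\Xi\|^2&=(D_A\Xi,\psi)+(\Xi,\zeta)\\
&\leq\|\sM(z)\|_{W_A^{-1,2}}\|\psi\|_{W_A^{1,2}}+C\delta\left(\|\psi\|+\||\Phi|\psi\|\right)+o(\delta^2)\\
&\leq(C\eps_0^{1/2}+o(1))\delta^2.
\end{align*}
Here $C$ does not depend on $\eps_0$ or $\Lambda$. This contradicts \eqref{eq:one} if $C\eps_0^{1/2}<1$.

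\case2{Situation (II)}
Take $\eta$ and $\psi$ from Proposition \ref{prop:weight}. The set $\{\eta<1\}$ contributes $o(\delta^2)$ to $\|\Xi\|^2$.

On $\{\eta=1,\,|\Xi|\leq1\}$ we have $|\Xi|^2\leq2\langle\Xi,\psi\rangle$. Since $\langle\Xi,\psi\rangle\geq0$ everywhere, this set contributes $o(\delta^2)$ by \eqref{eq:pair}.

On $\{\eta=1,\,|\Xi|>1\}$ we have $|\psi|\geq\frac12|\Xi|^{1-1/d}$, and hence $|\Xi|^2\leq C|\psi|^{2d/(d-2)}$. By the Sobolev inequality, this set contributes $O(\delta^{2d/(d-2)})=o(\delta^2)$.

Thus $\|\Xi\|=o(\delta)$, which contradicts \eqref{eq:one}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:L2} and \ref{thm:dual}]
Take $\sigma$ from Proposition \ref{prop:main}. If $\|\sM(z)\|_*\geq\sigma$, the inequality holds with $Z=\sigma$, because $|\sE(z)-\sE(z_\infty)|<1$.

Otherwise, choose $u$ and $\kappa$ as in that proposition, so that $\delta\leq C_\Lambda$. Lemma \ref{lem:expand}(1), inequality \eqref{eq:finiteLS}, and $2\theta\geq1$ give
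\[
|\sE(z)-\sE(z_\infty)|^\theta\leq C\delta^{2\theta}+C\|\sM(z_\kappa)\|\leq C_\Lambda'\delta\leq C_\Lambda''\|\sM(z)\|_*.
\]
Situation (I) gives Theorem \ref{thm:dual}, and hence Theorem \ref{thm:L2} for $d\leq4$. Situation (II) gives Theorem \ref{thm:L2} for $d\geq5$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Ld}]
Since $W^{1,2}\subset L^{2q/(q-2)}$, the function $|A-A_\infty|^2+|\Phi|^2$ is $(C\sigma^2,C)$-form bounded. So Theorem \ref{thm:dual} applies when $\sigma$ is small. The same form bound gives $\|y\|_{W_{A_\infty}^{1,2}}\leq C\|y\|_{W_A^{1,2}}$. By duality, $\|\sM(z)\|_{W_A^{-1,2}}\leq C\|\sM(z)\|_{W_{A_\infty}^{-1,2}}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dist}]
The function $\|\sM(z_\kappa)\|^2$ is analytic near the compact ball $\cK$ and vanishes at $0$. By the {\L}ojasiewicz distance inequality \cite[Theorem 6.4]{BM}, there are $C$ and $\nu\in(0,1]$ such that every $\kappa\in\cK$ lies within $C\|\sM(z_\kappa)\|^\nu$ of a zero $\kappa_*\in\cK$. Take $u$ and $\kappa$ from Proposition \ref{prop:main}, and put $z_*=z_{\kappa_*}$. The estimate follows because $\kappa\mapsto z_\kappa$ is Lipschitz into $C^1$.
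\end{proof}

\appendix
\section{Necessity of the hypotheses}\label{app}

\begin{exmp}[The energy condition]
The direct sum of the basic instanton and anti-instanton is a non-flat Yang--Mills connection $d+a$ on the trivial $\mathrm{SU}(4)$-bundle over $S^4$. Pull it back by a divergent family of conformal dilations. The resulting connections are Yang--Mills and have constant positive energy. Their connection forms have constant $L^4$ norm and tend to zero locally uniformly away from one point, so they tend to zero in $L^2$.

Pulling back to $S^4\times T^{d-4}$, we see that for every $d\geq4$ the inequality \eqref{eq:LS} fails on each $L^2$ neighborhood of the product connection.
\end{exmp}

\begin{exmp}[The condition on the quartic term]
Let $d\geq9$ and $s_0(x)=(|x|^2-1)(4-|x|^2)$. Minimize $\int|d\varphi|^2$ over radial $\varphi\in\dot W^{1,2}(\RR^d)$ with $\int s_0\varphi^4\geq1$. The positive part of $s_0$ is supported in an annulus, where radial functions embed compactly in $L^4$, and Fatou's lemma handles the negative part. So a nonnegative minimizer exists.

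A multiple $\varphi_0$ of it solves $-\Delta\varphi_0=2s_0\varphi_0^3$, where $\Delta=\sum_i\partial_i^2$. It is subharmonic for $|x|<1$, hence bounded and smooth. For $\rho=|x|>2$, the function $\rho^{d-1}\varphi_0'$ is nondecreasing and nonpositive. Hence $\varphi_0=O(\rho^{2-d})$ and $\varphi_0'=O(\rho^{1-d})$. The energy of $\varphi_0$ is $E_0=\frac14\int|d\varphi_0|^2>0$.

Let $X$ be a flat torus, let $G=\mathrm U(1)$ act on $\mathbb C$, and let $m=0$. Take $A=A_\infty$ to be the product connection and $\Phi_\infty=0$. Choose disjoint balls with centers $x_j$. In each, choose cutoffs $\chi_j$ and $\zeta_j$, equal to $1$ near $x_j$, with $\chi_j=1$ on the support of $\zeta_j$. Choose $c_j>0$ so small that
\[
s(x)=\sum_jc_j\chi_j(x)\,R_j^4\,s_0\!\left(\frac{x-x_j}{R_j}\right)
\]
converges in $C^\infty$ for every choice of $R_j\in(0,1]$. Put
\[
\Phi_j=\zeta_j\,c_j^{-1/2}R_j^{-3}\,\varphi_0\!\left(\frac{x-x_j}{R_j}\right).
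\]
Then $\sM_1=0$ because $\Phi_j$ is real, and $\sM_2=0$ near $x_j$. For fixed $j$, as $R_j\to0$,
\[
\|\Phi_j\|\to0,\qquad\sE(A,\Phi_j)=(c_j^{-1}E_0+o(1))R_j^{d-8},\qquad\|\sM(A,\Phi_j)\|=O(R_j^{d-5}).
\]
So we can choose the $R_j$ such that $\|\Phi_j\|+\sE(A,\Phi_j)<1/j$ and $\|\sM(A,\Phi_j)\|<\sE(A,\Phi_j)/j$. For this smooth function $s$, the inequality \eqref{eq:LS} fails on every set \eqref{eq:nbhd}, for every $\theta\leq1$.
\end{exmp}

\end{document}
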